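\documentclass[10pt,reqno]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerAssumption}{Assumption}
\newenvironment{Assumption}[1]{\renewcommand\theinnerAssumption{#1}\innerAssumption}{\endinnerAssumption}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\T{\mathbb T}\def\B{\mathbb B}
\def\Lc{\mathcal L}\def\Ec{\mathcal E}\def\Mc{\mathcal M}\def\Dc{\mathcal D}\def\Oc{\mathcal O}
\def\eps{\varepsilon}\def\vt{\vartheta}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}\DeclareMathOperator{\gap}{gap}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}
\title{Tikhonov theorems without dissipativity\\ and the global solution of nonconvex control problems\\ by two-scale forward-backward systems}
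\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study Pontryagin's forward-backward system with the minimization of the Hamiltonian replaced by a Langevin equation on a fast time scale $\eps$, at temperature $\tau$. We show that it finds the \emph{global} optimum of uniformly elliptic control problems which are convex neither in the state nor in the action, on any time horizon. Mean field costs that are convex along mixtures are allowed. The volatility may be controlled, and yet no second-order adjoint process is needed. For small $\eps$ the system has a unique solution, it converges at rate $\eps$ to the solution of the fully nonlinear entropy-regularized Bellman equation, and its fast component is optimal up to $C\tau\log(e/\tau)+C_\tau\eps$. When only the drift is controlled we determine how much noise is needed: the temperature $\tau=c/\log(1/\eps)$ leads to the optimum if $c$ exceeds the critical depth of the Hamiltonian along the value function, and this constant is sharp. The proofs rest on two new limit theorems for two-scale systems whose fast dynamics is not dissipative.
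\end{abstract}

\section{Introduction}

This paper contains two limit theorems for stochastic two-scale systems whose fast dynamics may have several stable equilibria. One concerns forward systems (Theorem \ref{T:I}), the other fully coupled forward-backward systems (Theorem \ref{T:II}). Their purpose is an application to nonconvex optimal control. We begin with the background.

Tikhonov's theorem \cite{Tik} deals with the system $\dot x=b(x,a)$, $\eps\dot a=B(x,a)$. If the fast variable $a$ starts in the basin of a stable root of $B(x,\cdot)$, it follows that root as $\eps\to0$. Kabanov and Pergamenshchikov \cite{KP} showed that this persists for stochastic equations, when the noise $\beta^\eps dW$ in the fast equation is small enough. If $B=-\nabla_aU$, the fast variable therefore follows a \emph{local} minimizer of $U$, selected by its initial condition.

Burzoni, Cecchin and Cosso \cite{BCC} proved McKean--Vlasov versions of the theorem, with $\beta^\eps=o(\eps)$, and had the idea of using a fast variable to avoid minimizing the Hamiltonian $H$ in the maximum principle. Omitting mean field terms, the most direct implementation of their idea is
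\begin{equation}\label{intro}
\left\{\begin{aligned}
dX_t&=b(X_t,A_t)dt+\sigma(X_t,A_t)dW_t,\\
dY_t&=-\nabla_xH(X_t,Y_t,Z_t,A_t)dt+Z_tdW_t+Z'_tdW'_t,\qquad Y_T=\nabla g(X_T),\\
\eps\,dA_t&=-\nabla_aH(X_t,Y_t,Z_t,A_t)dt+\beta^\eps dW'_t.
\end{aligned}\right.
\end{equation}
They point out in \cite[Remark 3.2]{BCC} that well-posedness and stability results for this system were missing in the mean field setting. They prove convergence for a modified system, assuming $H$ jointly convex in state and action and strongly convex in the action. Sheng, Wu and Yin \cite{SWY} have recently obtained an averaging principle on arbitrary horizons for mean field forward-backward systems, with an application of this type to convex control problems with affine dynamics. In their theorem the fast equation is dissipative and does not contain $Z$, and the volatility of $X$ does not depend on the fast variable.

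Minimizing the Hamiltonian is hardest when it is not convex, and in that case there are three reasons to doubt \eqref{intro}. The fast variable may be trapped in a local minimum. Without convexity in the state, the usual proofs of well-posedness and of the sufficiency of the maximum principle are unavailable. Finally, when the volatility is controlled an optimal control need not minimize $H$ at all: Peng's maximum principle \cite{Peng} involves a second-order adjoint process, which does not appear in \eqref{intro}.

We show that noise removes all three obstructions. Write $\beta^\eps=\sqrt{2\tau\eps}$ and let $J$ be the cost. We assume smooth bounded coefficients, uniform ellipticity and actions in a torus, which includes the case of a box. Mean field costs are assumed convex along mixtures, a condition that is void for classical problems. Our main results are the following.
\begin{itemize}
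\item \emph{Controlled volatility} (Theorem \ref{T:main}). For each $\tau\in(0,1]$ and all small $\eps$, the McKean--Vlasov version of \eqref{intro} has a unique square-integrable solution. It converges at rate $\eps$ to the solution of the entropy-regularized problem, and
\[
J(A^\eps)-\inf J\ \le\ C\tau\log(e/\tau)+C_\tau\eps .
\]
\item \emph{The critical noise level} (Theorems \ref{T:anneal} and \ref{T:sharp}). Suppose that only the drift is controlled, and let $c_*$ be the largest critical depth of $a\mapsto H$ along the gradient of the value function. If $\tau=c/\log(1/\eps)$ with $c>c_*$, then $J(A^\eps)\to\inf J$. If $c<c_*$, this fails from some initial condition for every classical problem with scalar actions whose optimal action is unique on a dense set.
\end{itemize}
The second-order adjoint is unnecessary for the following reason. On the fast scale $Y$ is frozen but $Z$ is not: it is close to $P\sigma(X,A)$, where $P$ is the Hessian of the regularized value function. For a symmetric matrix $P$,
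\begin{equation}\label{key}
(\nabla_aH)\big(x,p,P\sigma(x,a),a\big)=\nabla_a\Big[b(x,a)\cdot p+\tfrac12\tr\big(\sigma\sigma^\top(x,a)P\big)+f(x,a)\Big],
\end{equation}
with $f$ the running cost. Thus the fast variable is given the gradient of Pontryagin's Hamiltonian, but it explores Bellman's.

Langevin dynamics has been applied to control problems in an auxiliary iteration time, under convexity, strong regularization or contraction conditions \cite{HKR,SS,FSW}. The successive approximation schemes of \cite{JX,JL} allow nonconvexity and controlled volatility. They use the second-order adjoint, and reach the global optimum under additional structural conditions. Our limit equation is the exploratory Bellman equation of \cite{WZZ,TZZ}. The critical depth comes from simulated annealing in a fixed landscape \cite{Hajek,HKS}; see \cite{Freidlin} for landscapes that vary deterministically. Here the landscape is random and, through $Y$, correlated with the noise of the fast variable. The tool that handles this is Lemma \ref{L:robust}: the sensitivity of ergodic averages to adapted perturbations of the drift is polynomial in $1/\tau$, however high the barriers are. We also use decoupling fields \cite{MPY,Delarue}, perturbed test functions \cite{Evans} and the monotonicity argument of Lasry and Lions \cite{LL}. Convexity along mixtures is used for the one-scale Pontryagin system in \cite{OP}.

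Unlike \cite{BCC,SWY}, we need ellipticity, and the law of the state enters only through the costs (see however Remark \ref{R:particles}). We do not determine the critical noise level for controlled volatility.

Section \ref{S:Tik} contains the two limit theorems. Section \ref{S:control} contains the results on control and an example with an explicit threshold. Appendix \ref{S:App} collects the regularity properties of the limit equation.

\section{Two-scale stochastic systems without dissipativity}\label{S:Tik}

Fix $T>0$ and a complete probability space with independent Brownian motions $W$, $W'$ of dimensions $m$, $k$, and a $\sigma$-algebra $\mathcal G$ independent of them. Let $(\mathcal F_t)$ be the augmented filtration they generate and $\E_t=\E[\,\cdot\,|\mathcal F_t]$. The fast variable takes values in $\T^k=\R^k/\mathbb Z^k$. The initial conditions $\xi\in L^2(\R^d)$ and $\eta\in\T^k$ are $\mathcal G$-measurable. A \emph{solution} of a forward-backward system consists of continuous adapted processes $X,A,Y$ and progressive processes $Z,Z'$ with $\E[\sup_t(|X_t|^2+|Y_t|^2)+\int_0^T(|Z_t|^2+|Z_t'|^2)dt]<\infty$. All results hold, with the same constants, for systems started at a later time. We write $C_b^{1,2}$ for functions that are bounded and continuous together with one time derivative and two space derivatives, and $C_b^\infty$ for bounded functions with bounded derivatives of all orders.

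Throughout, $\eps\in(0,1)$, $\tau\in(0,1]$ and $\omega(\tau)=\tau\log(e/\tau)$. For $U\in C(\T^k)$ let
\[
\Lambda_\tau(U)=-\tau\log\int e^{-U/\tau}da,\qquad \pi^U(da)=e^{(\Lambda_\tau(U)-U(a))/\tau}da.
\]
With $\KL$ the relative entropy and $\Ent(\nu)=\KL(\nu|da)\ge0$, every probability $\nu$ on $\T^k$ satisfies
\begin{equation}\label{gibbs}
\nu(U)+\tau\Ent(\nu)=\Lambda_\tau(U)+\tau\KL(\nu|\pi^U).
\end{equation}
If $U$ is $K$-Lipschitz, integration over a cube of side $(2+K/\tau)^{-1}$ around a minimizer gives
\begin{equation}\label{softmin}
\min U\le\pi^U(U)\le\Lambda_\tau(U)\le\min U+C_k\,\tau\log(2+K/\tau).
\end{equation}

\subsection{Stochastic Tikhonov theorem I: tracking the global minimum}

Let $e_U(a,a')$ be the infimum, over continuous paths from $a$ to $a'$, of the maximum of $U$ on the path. The \emph{critical depth} of $U$ is
\[
D(U)=\sup_{a,a'}\big\{e_U(a,a')-U(a)-U(a')\big\}+\min U\ \ge0 .
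\]
Clearly $|D(U)-D(U')|\le4\|U-U'\|_\infty$. Let $\gap_\tau(U)$ be the spectral gap of $\tau\Delta-\nabla U\cdot\nabla$ in $L^2(\pi^U)$. Holley, Kusuoka and Stroock \cite{HKS} proved that, for smooth $U$,
\begin{equation}\label{HKS}
\lim_{\tau\to0}\tau\log\gap_\tau(U)=-D(U).
\end{equation}
We consider a fast variable driven by a slow process $\Theta$:
\begin{equation}\label{fast}
\eps\,dA_t=-\nabla_aU(\Theta_t,A_t)dt+\sqrt{2\tau\eps}\,dW'_t,\qquad A_0=\eta.
\end{equation}

\begin{Assumption}{(A)}\label{A}
There are constants $K,D_0$ and a set $\Oc\subset\R^n$ such that:
\begin{enumerate}[\upshape1)]
\item $\Theta$ takes values in $\Oc$, $d\Theta_t=b^\Theta_tdt+\sigma^\Theta_td(W,W')_t$, and $\E_t\int_t^T(|b^\Theta_s|^2+|\sigma^\Theta_s|^2)ds\le K$ for all $t$.
\item The functions $U,q\colon\Oc\times\T^k\to\R$ are smooth in $a$. Moreover $U$, $\nabla_aU$, $q$ are bounded by $K$ and $K$-Lipschitz in $\theta\in\Oc$.
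\item $D(U(\theta,\cdot))\le D_0$ for all $\theta\in\Oc$.
\end{enumerate}
\end{Assumption}

The process $\Theta$ may depend in any way on $\eps$, $\tau$, $A$, $W'$ and their laws. In particular it may solve a McKean--Vlasov equation or a backward equation coupled with \eqref{fast}.

\begin{lemma}\label{L:Poisson}
Let $D_1>D_0$. Let $U,q$ be smooth functions on $\T^k$ with $|U|,|\nabla U|\le K$, $D(U)\le D_0$, $|q|\le1$ and $\pi^U(q)=0$. Then $\tau\Delta\chi-\nabla U\cdot\nabla\chi=-q$ has a smooth solution with $\|\chi\|_\infty\le Ce^{D_1/\tau}$, where $C$ depends only on $k,K,D_0,D_1$.
\end{lemma}
\begin{proof}
The admissible $U$ form a precompact subset of $C(\T^k)$. Changing $U$ by $\delta$ in the uniform norm changes the gap by a factor at most $e^{2\delta/\tau}$. Applying \eqref{HKS} to a finite net, we get $\gap_\tau(U)\ge C^{-1}e^{-(D_0+D_1)/(2\tau)}$. Let $P_s$ be the semigroup of the operator. Girsanov's theorem, the Cauchy--Schwarz inequality and the bound $C\tau^{-k/2}$ on the heat kernel give $\|P_1\psi\|_\infty\le e^{C/\tau}\|\psi\|_{L^2(\pi^U)}$. Hence $\|P_{1+s}q\|_\infty\le\min(1,e^{C/\tau-s\gap_\tau(U)})$, and $\chi=\int_0^\infty P_sq\,ds$ is bounded by $1+(1+C/\tau)/\gap_\tau(U)$.
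\end{proof}

The gradient of $\chi$ can be exponentially large as well. The next lemma shows that it has polynomial size on average, even along a perturbed trajectory.

\begin{lemma}\label{L:robust}
Let $B_0$ be a continuous vector field on $\T^k$ with $|B_0|\le K$. Let $\chi\in C^2(\T^k)$ and suppose that $q=-\tau\Delta\chi-B_0\cdot\nabla\chi$ satisfies $|q|\le1$. Let
\[
da_s=(B_0(a_s)+v_s)ds+\sqrt{2\tau}\,dw_s,
\]
where $w$ is a Brownian motion and $v$ is progressive with $|v|\le\delta$. Then, for $\kappa\in(0,1]$,
\[
\Big|\E\int_0^\infty\kappa e^{-\kappa s}q(a_s)ds\Big|\le C\big(\kappa\|\chi\|_\infty+\delta\tau^{-k}\big),\qquad C=C(k,K).
\]
\end{lemma}
\begin{proof}
We may assume $\kappa\|\chi\|_\infty\le1$ and $\delta\tau^{-k}\le c_0$, where $c_0=c_0(k,K)\le1$ will be chosen small. Define the probability $\nu(\psi)=\E\int_0^\infty\kappa e^{-\kappa s}\psi(a_s)ds$. If $\Psi\in C^2(\R)$ and $|\Psi'|\le1$, It\^o's formula for $e^{-\kappa s}\Psi(\chi(a_s))$ gives
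\begin{equation}\label{ito}
\big|\tau\nu\big(\Psi''(\chi)|\nabla\chi|^2\big)-\nu\big(\Psi'(\chi)q\big)\big|\le2\kappa\|\chi\|_\infty+\delta\,\nu(|\nabla\chi|).
\end{equation}
Taking for $\Psi$ the identity, we see that it suffices to prove $\nu(|\nabla\chi|)\le C\tau^{-k}$.

\smallskip\noindent\emph{Doubling.} Given the past up to time $s$, the process $(a_{s+\tau u}-a_s)/\tau$, $u\in[0,1]$, is $\sqrt2$ times a Brownian motion plus a drift bounded by $K+1$. By Girsanov's theorem it ends in any given ball of radius $r\le1$, centred within distance $2$ of the origin, with probability at least $c(r,k,K)>0$. Integrating in $s$ and using $\kappa\tau\le1$, we obtain for balls $\B$ of the torus
\begin{equation}\label{doubling}
\nu(\B(a,r\tau))\ge c_r\,\nu(\B(a,2\tau)),\qquad a\in\T^k .
\end{equation}
Hence $N(a)=\nu(\B(a,\tau))$ is positive, and $N(a')\le CN(a)$ when $|a-a'|\le\tau$. Put $M=\sup_aN(a)(1+|\nabla\chi(a)|)<\infty$. Covering the torus by $C\tau^{-k}$ balls of radius $\tau$ gives $\nu(|\nabla\chi|)\le C\tau^{-k}M$. It remains to show that $M\le C$.

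\smallskip\noindent\emph{The worst ball.} Choose $a_*$ with $N(a_*)(1+G)\ge M/2$, where $G=|\nabla\chi(a_*)|$. If $G\le1$ then $M\le4$, so let $G>1$. On $\B(a_*,\tau)$ we have $|\nabla\chi|\le M/N\le CG$, and therefore $\tau|\Delta\chi|\le CG$. The function $z\mapsto(\chi(a_*+\tau z)-\chi(a_*))/(\tau G)$ and its Laplacian are thus bounded by $C$ on the unit ball, and its gradient has length one at the origin. By the interior $C^{1,1/2}$ estimate for the Laplacian, there is $r=r(k,K)\in(0,1)$ such that $|\nabla\chi|\ge G/2$ on $\B(a_*,r\tau)$.

The function $\chi$ maps $\B(a_*,\tau)$ into an interval $I$ of length $C\tau G$. Take $\Psi$ convex with $|\Psi'|\le1$ and $\Psi''\ge1/|I|$ on $I$. By \eqref{doubling},
\[
\tau\nu\big(\Psi''(\chi)|\nabla\chi|^2\big)\ge C^{-1}G\,\nu(\B(a_*,r\tau))\ge C^{-1}GN(a_*)\ge C^{-1}M.
\]
So \eqref{ito} yields $M\le C(3+\delta\tau^{-k}M)$, and $M\le C$ if $c_0$ is small enough.
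\end{proof}

\begin{theorem}[Stochastic Tikhonov theorem I]\label{T:I}
Let Assumption \ref{A} hold, let $c>D_0$ and put $\bar q(\theta)=\pi^{U(\theta,\cdot)}(q(\theta,\cdot))$. There are $C,\gamma>0$, depending only on $k,K,T,D_0,c$, such that whenever $\tau\log(1/\eps)\ge c$ and $0\le t\le t'\le T$,
\begin{equation}\label{averaging}
\Big|\E_t\int_t^{t'}\big(q(\Theta_s,A_s)-\bar q(\Theta_s)\big)ds\Big|\le C\eps^\gamma .
\end{equation}
In particular, the fast variable tracks the global minimum:
\begin{equation}\label{tracking}
\E\int_0^T\Big(U(\Theta_s,A_s)-\min_aU(\Theta_s,a)\Big)ds\le C\omega(\tau).
\end{equation}
\end{theorem}
\begin{proof}
Keep $\Theta$ constant after $T$ and continue $A$ by \eqref{fast}. Let $\zeta_s$ be the integrand in \eqref{averaging} and $Q_s=\int_0^{s\wedge T}(|b^\Theta_r|^2+|\sigma^\Theta_r|^2)dr$. Fix $D_1\in(D_0,c)$ and set
\[
\ell=\eps^{(1-D_1/c)/2},\qquad\kappa=\eps/\ell,\qquad\delta=\ell^{1/3}.
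\]
Since $e^{1/\tau}\le\eps^{-1/c}$, we have $\kappa e^{D_1/\tau}\le\ell$.

Fix $s$ and condition on $\mathcal F_s$. Until $\Theta$ has moved by $\delta$ from $\Theta_s$, the process $a_u=A_{s+\eps u}$ has the form in Lemma \ref{L:robust}, with $B_0=-\nabla_aU(\Theta_s,\cdot)$ and $|v|\le K\delta$. Continue it afterwards with $v=0$. Apply Lemmas \ref{L:Poisson} and \ref{L:robust} to this modified process and to the function $(q(\Theta_s,\cdot)-\bar q(\Theta_s))/(2K)$. Note that $\bar q$ is $C/\tau$-Lipschitz, and that by Doob's inequality the conditional probability that $\Theta$ moves by $\delta$ during $[s,s+u]$ is at most $C\delta^{-2}\E_s[Q_{s+u}-Q_s]$. We obtain
\[
\Big|\E_s\int_0^\infty\frac{e^{-u/\ell}}{\ell}\zeta_{s+u}\,du\Big|\le C(\ell+\delta\tau^{-k})+\frac C{\delta^2}\int_0^\infty\frac{e^{-u/\ell}}{\ell}\,\E_s[Q_{s+u}-Q_s]\,du .
\]
Integrate over $s\in[t,t']$ and apply $\E_t$. We have $|\int_t^{t'}(\zeta_{s+u}-\zeta_s)ds|\le4Ku$ and $\E_t\int_t^{t'}(Q_{s+u}-Q_s)ds\le Ku$. So the left side of \eqref{averaging} is at most $C(\ell+\delta\tau^{-k}+\ell\delta^{-2})\le C\ell^{1/3}\tau^{-k}$. As $\tau^{-1}\le\log(1/\eps)/c$, this proves \eqref{averaging}. For \eqref{tracking} take $q=U$, and use \eqref{softmin} and $\eps^\gamma\le e^{-c\gamma/\tau}\le C\tau$.
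\end{proof}

\subsection{Stochastic Tikhonov theorem II: coupled forward-backward systems}

We now fix $\tau$ and study a system in which the volatility depends on the fast variable and the fast drift depends on $Z$:
\begin{equation}\label{FB}
\left\{\begin{aligned}
dX_t&=b(t,X_t,A_t,Y_t,Z_t)dt+\sigma(X_t,A_t)dW_t,&X_0&=\xi,\\
dY_t&=-\Phi(t,X_t,A_t,Y_t,Z_t)dt+Z_tdW_t+Z'_tdW'_t,\quad&Y_T&=\phi(X_T),\\
\eps\,dA_t&=B(t,X_t,A_t,Y_t,Z_t)dt+\sqrt{2\tau\eps}\,dW'_t,&A_0&=\eta .
\end{aligned}\right.
\end{equation}
The process $Y$ is vector valued, and differential operators act componentwise.

\begin{Assumption}{(B)}\label{B}
We have $\sigma,\phi\in C_b^\infty$ and $\sigma\sigma^\top\ge\lambda_0I$ with $\lambda_0>0$. The functions $b,\Phi,B$ are Lipschitz in $(y,z)$, uniformly in $(t,x,a)$. They are bounded and Lipschitz in all variables when $(y,z)$ is restricted to a bounded set.
\end{Assumption}

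Given a function $u^\eps(t,x,a)$, a superscript $\eps$ on a coefficient means evaluation at $(t,x,a,u^\eps,\nabla_xu^\eps\sigma)$. Put
\[
L^\eps=\tfrac12\tr(\sigma\sigma^\top D_x^2)+b^\eps\cdot\nabla_x,\qquad \Lc^\eps=L^\eps+\eps^{-1}(\tau\Delta_a+B^\eps\cdot\nabla_a).
\]
We call $u^\eps\in C_b^{1,2}$ a \emph{decoupling field} if
\begin{equation}\label{PDE}
(\partial_t+\Lc^\eps)u^\eps+\Phi^\eps=0,\qquad u^\eps(T,x,a)=\phi(x).
\end{equation}

\begin{lemma}\label{L:field}
Let Assumption \ref{B} hold. If a decoupling field exists, then it is unique and \eqref{FB} has exactly one solution, which satisfies
\[
(Y_t,Z_t,Z'_t)=\big(u^\eps,\nabla_xu^\eps\sigma,\sqrt{2\tau/\eps}\,\nabla_au^\eps\big)(t,X_t,A_t).
\]
A decoupling field exists if $b$ and $B$ are bounded.
\end{lemma}
\begin{proof}
The first assertion is the argument of \cite{MPY}. The diffusion with generator $\Lc^\eps$ has Lipschitz coefficients, and It\^o's formula turns it into a solution. For an arbitrary solution, the differences $(\delta Y,\delta Z,\delta Z')$ between the two sides of the displayed identity solve a backward equation with zero terminal value and drift bounded by $C_\eps(|\delta Y|+|\delta Z|)$. Hence they vanish. Varying the initial condition shows that the field is unique.

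The semigroup of the uniformly elliptic principal part of \eqref{PDE} satisfies the standard bounds
\begin{equation}\label{semigroup}
\|\nabla P_s\psi\|_\infty\le Cs^{-1/2}\|\psi\|_\infty,\qquad\|\nabla P_s\psi\|_\infty\le C\|\nabla\psi\|_\infty,\qquad 0<s\le1,
\end{equation}
with $C$ depending on the ellipticity and on bounds for the coefficients and their derivatives. If $b$ and $B$ are bounded, the other terms of \eqref{PDE} are locally Lipschitz and of linear growth in $(u^\eps,\nabla u^\eps)$. Duhamel's formula, Picard iteration and Gronwall's lemma give a solution on $[0,T]$ which is bounded with bounded gradient. The gradient is then H\"older continuous, and Schauder estimates give $u^\eps\in C_b^{1+\alpha/2,2+\alpha}$.
\end{proof}

For a function $e$ on $[0,t_1]\times\R^d\times\T^k$, with $t_1\le T$, define
\[
\nn e^2=\sup_{t,x,a}\E\int_t^{t_1}|e(s,X_s,A_s)|^2ds,
\]
where $(X,A)$ is the diffusion with generator $\Lc^\eps$ started from $(x,a)$ at time $t$.

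\begin{lemma}\label{L:energy}
If $w\in C_b^{1,2}$ and $|(\partial_t+\Lc^\eps)w|\le K(|w|+|\nabla_xw|)+|e|$ on $[0,t_1]$, then
\[
\|w\|_\infty+\nn{\nabla_xw}+\sqrt{\tau/\eps}\,\nn{\nabla_aw}\le C\big(\|w(t_1)\|_\infty+\nn e\big),\qquad C=C(K,T,\lambda_0).
\]
\end{lemma}
\begin{proof}
By Young's inequality,
$(\partial_t+\Lc^\eps)|w|^2\ge\frac{\lambda_0}2|\nabla_xw|^2+\frac{2\tau}\eps|\nabla_aw|^2-C|w|^2-|e|^2$.
Apply It\^o's formula to $e^{Cs}|w(s,X_s,A_s)|^2$.
\end{proof}

Given $u(t,x)$, a superscript $0$ on a coefficient means evaluation at $(t,x,a,u,\nabla u\,\sigma(x,a))$, and $L^0$ is defined accordingly.

\begin{Assumption}{(C)}\label{C}
There are $u(t,x)$ and $\chi(t,x,a)$ in $C_b^{1,2}$ such that $u(T)=\phi$ and
\begin{equation}\label{cell}
(\partial_t+L^0)u+\Phi^0+(\tau\Delta_a+B^0\cdot\nabla_a)\chi=0 .
\end{equation}
\end{Assumption}

Integrating \eqref{cell} against the invariant measure of $\tau\Delta_a+B^0\cdot\nabla_a$ eliminates $\chi$ and gives the limit equation for $u$. The assumption thus asks for a regular solution of the limit equation, together with its corrector.

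\begin{theorem}[Stochastic Tikhonov theorem II]\label{T:II}
Let Assumptions \ref{B} and \ref{C} hold. There are $\eps_0,C>0$, depending only on $\tau$, $T$ and the bounds in these assumptions, such that for $\eps\le\eps_0$ a decoupling field exists. In particular \eqref{FB} has a unique solution. The remainder $r=u^\eps-u-\eps\chi$ satisfies
\begin{equation}\label{remainder}
\|r\|_\infty+\sqrt\eps\,\|\nabla_xr\|_\infty+\|\nabla_ar\|_\infty+\nn{\nabla_xr}+\eps^{-1/2}\nn{\nabla_ar}\le C\eps .
\end{equation}
Consequently $|Y_t-u(t,X_t)|\le C\eps$ and $|Z_t-\nabla u(t,X_t)\sigma(X_t,A_t)|\le C\sqrt\eps$.
\end{theorem}
\begin{proof}
In $b,\Phi,B$ replace $(y,z)$ by its projection on a ball containing the $1$-neighbourhood of the range of $(u,\nabla u\,\sigma)$. This preserves \eqref{cell} and makes the coefficients bounded, so the truncated system has a decoupling field $u^\eps$. It suffices to prove \eqref{remainder} for it, since the truncation is then inactive for small $\eps$.

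Subtracting \eqref{cell} from \eqref{PDE} gives
\begin{equation}\label{eq:r}
(\partial_t+\Lc^\eps)r=-(\Phi^\eps-\Phi^0)-\nabla u\,(b^\eps-b^0)-\nabla_a\chi\,(B^\eps-B^0)-\eps(\partial_t+L^\eps)\chi .
\end{equation}
The right side contains no negative power of $\eps$, and is bounded by $C(|r|+|\nabla_xr|+\eps)$. Since $r(T)=-\eps\chi(T)$, Lemma \ref{L:energy} bounds the first term and the last two terms of \eqref{remainder}.

For the other two, let $\rho(s,z,a)=\eps^{-1}r(T-\eps s,\sqrt\eps z,a)$. Then $\|\rho\|_\infty+\|\nabla\rho(0)\|_\infty\le C$, where $\nabla=\nabla_{z,a}$, and
\[
\partial_s\rho=\tfrac12\tr\big(\sigma\sigma^\top(\sqrt\eps z,a)D_z^2\big)\rho+\tau\Delta_a\rho+S,\qquad S=(\sqrt\eps\,b^\eps\cdot\nabla_z+B^\eps\cdot\nabla_a)\rho-(\partial_t+\Lc^\eps)r .
\]
By \eqref{eq:r} and the truncation, $|S|\le C(1+|\nabla\rho|)$. The principal part now satisfies \eqref{semigroup} uniformly in $\eps$. Duhamel's formula on $[(s-\delta)^+,s]$ gives, for $\delta\le1$,
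\[
\|\nabla\rho\|_\infty\le C\delta^{-1/2}+C\delta^{1/2}(1+\|\nabla\rho\|_\infty).
\]
The left side is finite. Choosing $\delta$ small we get $\|\nabla\rho\|_\infty\le C$, that is, $|\nabla_xr|\le C\sqrt\eps$ and $|\nabla_ar|\le C\eps$.
\end{proof}

\section{Solving nonconvex control problems with two-scale FBSDEs}\label{S:control}

A control is a progressive process $\alpha$ with values in $\T^k$. Actions in $[-1,1]^k$ are covered by composing the coefficients with $a\mapsto(\cos2\pi a_i)_{i\le k}$, since there is no convexity to preserve. The state and the cost are
\begin{gather*}
dX_t=b(X_t,\alpha_t)dt+\sigma(X_t,\alpha_t)dW_t,\qquad X_0=\xi,\\
J(\alpha)=\int_0^T\big(\E f(X_t,\alpha_t)+F(\P_{X_t})\big)dt+G(\P_{X_T}).
\end{gather*}
We set $H(x,y,z,a)=b(x,a)\cdot y+\tr(\sigma(x,a)z^\top)+f(x,a)$ and $L^a=\frac12\tr(\sigma\sigma^\top(x,a) D^2_x)+b(x,a)\cdot\nabla_x$. For a finite signed measure $\mu$, let $\|\mu\|_*$ be the supremum of $\langle\varphi,\mu\rangle$ over $\varphi\in C_b^\infty$ with $\|\varphi\|_{C^6}\le1$.

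\begin{Assumption}{(D)}\label{D}\quad
\begin{enumerate}[\upshape1)]
\item $b,\sigma,f\in C_b^\infty(\R^d\times\T^k)$ and $\sigma\sigma^\top\ge\lambda_0I$ with $\lambda_0>0$.
\item There is a map $F'\colon\mathcal P_2(\R^d)\to C_b^\infty(\R^d)$ which, for every $n$, is bounded in $C^n$ and Lipschitz from $\|\cdot\|_*$ to $\|\cdot\|_{C^n}$, such that
\begin{equation}\label{mixtures}
F(\mu')\ge F(\mu)+\langle F'(\mu),\mu'-\mu\rangle\qquad\text{for all }\mu,\mu'\in\mathcal P_2(\R^d).
\end{equation}
The same holds for $G$.
\end{enumerate}
\end{Assumption}

Thus $F$ is convex along mixtures, $F'$ is its linear derivative and $\nabla F'(\mu)$ is its Lions derivative. Classical problems correspond to $F=0$ and $G(\mu)=\langle g,\mu\rangle$, with $g\in C^\infty_b$ \emph{arbitrary}. Other examples are smooth convex functions of finitely many $C_b^\infty$ moments, and interaction energies with a positive semidefinite $C_b^\infty$ kernel. The two-scale system is
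\begin{equation}\label{MKV}
\left\{\begin{aligned}
dX^\eps_t&=b(X^\eps_t,A^\eps_t)dt+\sigma(X^\eps_t,A^\eps_t)dW_t,\\
dY^\eps_t&=-\big[\nabla_xH(X^\eps_t,Y^\eps_t,Z^\eps_t,A^\eps_t)+\nabla F'(\P_{X^\eps_t})(X^\eps_t)\big]dt+Z^\eps_tdW_t+Z'^{\,\eps}_tdW'_t,\\
\eps\,dA^\eps_t&=-\nabla_aH(X^\eps_t,Y^\eps_t,Z^\eps_t,A^\eps_t)dt+\sqrt{2\tau\eps}\,dW'_t,\\
X^\eps_0&=\xi,\quad A^\eps_0=\eta,\quad Y^\eps_T=\nabla G'(\P_{X^\eps_T})(X^\eps_T).
\end{aligned}\right.
\end{equation}

Assumption \ref{D} is in force from now on. Let $K_0$ be the supremum of $\|L^a\varphi\|_\infty$ over $a$ and $\|\varphi\|_{C^6}\le1$. Let $\Mc$ be the set of flows $\mu\colon[0,T]\to\mathcal P_2(\R^d)$ with $\|\mu_t-\mu_s\|_*\le K_0|t-s|$, and write $\|\mu\|=\sup_t\|\mu_t\|_*$. By It\^o's formula, the flow of laws of every controlled state lies in $\Mc$. Put $\vt(\mu)=(F'(\mu_\cdot),G'(\mu_T))$ and let $\Dc$ be the convex hull of $\vt(\Mc)$.

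For $\vt=(h,g)\in\Dc$, the \emph{frozen system} is \eqref{MKV} with $h(t,\cdot)$ and $g$ in place of $F'(\P_{X^\eps_t})$ and $G'(\P_{X^\eps_T})$. The frozen cost is
\[
J_\vt(\alpha)=\E\int_0^Tf(X_t,\alpha_t)dt+\langle\vt,\P_{X_\cdot}\rangle,\qquad\langle\vt,\mu\rangle=\int_0^T\langle h(t),\mu_t\rangle dt+\langle g,\mu_T\rangle .
\]
If a control $A$ has flow of laws $\mu$, then \eqref{mixtures} gives
\begin{equation}\label{linearize}
J(A)-\inf J\le J_{\vt(\mu)}(A)-\inf J_{\vt(\mu)} .
\end{equation}
Constants $C$ are independent of $\eps$, $\tau$, $\vt\in\Dc$ and the initial conditions. Constants $C_\tau$ may depend on $\tau$.

\subsection{Controlled volatility}

For $\vt\in\Dc$, let $V=V^{\vt,\tau}$ be the solution, given by Proposition \ref{P:HJB}, of
\begin{equation}\label{HJB}
\partial_tV+\Lambda_\tau\big(U(t,x,\cdot)\big)+h=0,\quad V(T)=g,\qquad\text{where}\quad U(t,x,a)=L^aV(t,x)+f(x,a).
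\end{equation}
Write $\pi=\pi^{U(t,x,\cdot)}$ and $\bar L=\int L^a\,\pi(da)$. For a function $q(t,x,a)$, smooth in $a$, let $\Gamma q$ solve
\[
(\tau\Delta_a-\nabla_aU\cdot\nabla_a)\Gamma q=-(q-\pi(q)),\qquad\pi(\Gamma q)=0 .
\]
For fixed $\tau$, the solution of this elliptic problem depends smoothly on $(U,q)$ in H\"older spaces on $\T^k$. So $\Gamma q$ inherits the bounds on the derivatives of $U$ and $q$ with respect to $t$, $x$ and any further parameter.

\begin{proposition}\label{P:frozen}
There is $\eps_\tau>0$ such that, for $\eps\le\eps_\tau$ and $\vt\in\Dc$, the conclusions of Theorem \ref{T:II} hold for the frozen system with $u=\nabla V$, $\chi=\Gamma\nabla_xU$ and a constant $C_\tau$. Moreover
\begin{equation}\label{sandwich}
\E V(0,\xi)-C\omega(\tau)\le\inf J_\vt\le J_\vt(A^\eps)\le\E V(0,\xi)+C_\tau\eps .
\end{equation}
\end{proposition}
\begin{proof}
Here $\Phi=\nabla_xH+\nabla h$, $B=-\nabla_aH$ and $L^\eps=L^0=L^a$. By \eqref{key}, $B^0=-\nabla_aU$. The same identity with $\nabla_x$ in place of $\nabla_a$ gives $L^au+\Phi^0=\nabla_xU+\nabla h$. Differentiating \eqref{HJB} gives $\partial_tu+\pi(\nabla_xU)+\nabla h=0$. Hence
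\begin{equation}\label{defq}
(\partial_t+L^a)u+\Phi^0=\nabla_xU-\pi(\nabla_xU).
\end{equation}
This is \eqref{cell} with $\chi=\Gamma\nabla_xU$, and Theorem \ref{T:II} applies uniformly in $\vt$.

For every control, It\^o's formula and \eqref{HJB} give
\begin{equation}\label{verification}
J_\vt(\alpha)=\E V(0,\xi)+\E\int_0^T\big(U(t,X_t,\alpha_t)-\Lambda_\tau(U(t,X_t,\cdot))\big)dt .
\end{equation}
By Proposition \ref{P:HJB}-1), $U$ is Lipschitz in $a$ uniformly in $\tau$. So the lower bound in \eqref{sandwich} follows from \eqref{softmin}. For the upper bound let $\Ec=B^\eps-B^0$. It is linear in $(r+\eps\chi,\nabla_x(r+\eps\chi))$, so $\nn\Ec\le C_\tau\eps$ by \eqref{remainder}. For any $q$ with $\Gamma q\in C_b^{1,2}$,
\begin{equation}\label{corrector}
(\partial_t+\Lc^\eps)(\eps\Gamma q)=-(q-\pi(q))+\Ec\cdot\nabla_a\Gamma q+\eps(\partial_t+L^a)\Gamma q .
\end{equation}
Taking $q=U$ we find $\E\int_0^T(U-\pi(U))(t,X^\eps_t,A^\eps_t)dt\le C_\tau\eps$. Since $\pi(U)\le\Lambda_\tau(U)$, the claim follows from \eqref{verification}.
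\end{proof}

Let $S^\eps(\vt)\in\Mc$ be the flow of laws of $X^\eps$ in the frozen system. Let $S^0(\vt)\in\Mc$ be that of the diffusion with generator $\bar L$ started from $\xi$. Solutions of \eqref{MKV} correspond exactly to fixed points of $S^\eps\circ\vt$. In the next two lemmas,
\[
\mu^0,\mu^1\in\Mc,\qquad\vt^i=\vt(\mu^i),\qquad\delta=\|\mu^1-\mu^0\|,\qquad\Delta^\eps=S^\eps(\vt^1)-S^\eps(\vt^0).
\]

\begin{lemma}\label{L:coercive}
We have $\|\Delta^0\|^2\le-C_\tau\langle\vt^1-\vt^0,\Delta^0\rangle$. In particular $\|\Delta^0\|\le C_\tau\delta$.
\end{lemma}
\begin{proof}
Let $V^i,\pi^i,\bar L^i$ and $m^i=S^0(\vt^i)$ correspond to $\vt^i$. It\^o's formula for $V^i$ along the $j$-th diffusion and \eqref{gibbs} give
\[
\langle\vt^i,m^j\rangle+\int_0^T\big\langle\pi^j(f)+\tau\Ent(\pi^j),m^j_t\big\rangle dt=\E V^i(0,\xi)+\tau\int_0^T\big\langle\KL(\pi^j|\pi^i),m_t^j\big\rangle dt .
\]
Add the two identities with $i\ne j$ and subtract the two with $i=j$. This yields
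\[
\tau\int_0^T\big\langle\KL(\pi^1|\pi^0),m_t^1\big\rangle dt\le-\langle\vt^1-\vt^0,\Delta^0\rangle .
\]
Let $\|\varphi\|_{C^6}\le1$ and let $w$ solve $(\partial_t+\bar L^0)w=0$, $w(t_1)=\varphi$. Then
\[
\langle\varphi,\Delta^0_{t_1}\rangle=\int_0^{t_1}\big\langle(\bar L^1-\bar L^0)w,m^1_t\big\rangle dt\le C_\tau\int_0^T\big\langle\|\pi^1-\pi^0\|_{TV},m^1_t\big\rangle dt,
\]
and Pinsker's inequality concludes.
\end{proof}

\begin{lemma}\label{L:C1}
For $\eps\le\eps_\tau$ and $\vt\in\Dc$, we have $\|S^\eps(\vt)-S^0(\vt)\|\le C_\tau\eps$. Moreover $\|\Delta^\eps-\Delta^0\|\le C_\tau\sqrt\eps\,\delta$.
\end{lemma}
\begin{proof}
Fix $t_1\le T$ and $\varphi\in C_b^\infty$ with $\|\varphi\|_{C^6}\le1$. Let $w(t,x)$ and $w^\eps(t,x,a)$ solve $(\partial_t+\bar L)w=0$ and $(\partial_t+\Lc^\eps)w^\eps=0$, with value $\varphi$ at $t_1$. Then $\|w(t)\|_{C^6}\le C_\tau$ and
\begin{equation}\label{duality}
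\langle\varphi,S^\eps(\vt)_{t_1}-S^0(\vt)_{t_1}\rangle=\E[w^\eps(0,\xi,\eta)-w(0,\xi)].
\end{equation}
Put $\psi=\Gamma(L^aw)$ and $p=w^\eps-w-\eps\psi$. By \eqref{corrector},
\begin{equation}\label{eq:p}
(\partial_t+\Lc^\eps)p=-\Ec\cdot\nabla_a\psi-\eps(\partial_t+L^a)\psi,\qquad p(t_1)=-\eps\psi(t_1).
\end{equation}
Lemma \ref{L:energy} gives $\|p\|_\infty\le C_\tau\eps$ and $\nn{\nabla_ap}\le C_\tau\eps^{3/2}$. The first claim follows.

Now take $\vt=(1-\lambda)\vt^0+\lambda\vt^1$ and denote $\partial_\lambda$ by a dot. For fixed $\eps$, equation \eqref{PDE} is polynomial in $(u^\eps,\nabla u^\eps)$, and its linearization is invertible in parabolic H\"older spaces by Schauder theory. By the implicit function theorem, $u^\eps$ and then $w^\eps$ are differentiable in $\lambda$ in these spaces. By Proposition \ref{P:HJB}-3), $\dot B^0$ and $\dot\chi$ have $C_b^{1,2}$ norms at most $C_\tau\delta$. The equation $(\partial_t+\bar L)\dot w=-(\partial_\lambda\bar L)w$ gives $\|\dot w(t)\|_{C^4}+\|\partial_t\dot w(t)\|_{C^2}\le C_\tau\delta$, so the $C_b^{1,2}$ norm of $\dot\psi$ is also at most $C_\tau\delta$.

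The differences $\Ec$ and $\Phi^\eps-\Phi^0$ are linear in $(r+\eps\chi,\nabla_x(r+\eps\chi))$, with coefficients independent of $\lambda$. Their $\lambda$-derivatives are therefore bounded by $C_\tau(|\dot r|+|\nabla_x\dot r|+\eps\delta)$. Differentiate \eqref{eq:r}. The operator $\Lc^\eps$ contributes $\eps^{-1}\nabla_ar\,(\dot B^0+\dot\Ec)$, and $\eps^{-1}|\nabla_ar|\le C_\tau$ by \eqref{remainder}. Hence
\[
|(\partial_t+\Lc^\eps)\dot r|\le C_\tau(|\dot r|+|\nabla_x\dot r|)+C_\tau\delta\big(\eps+|\Ec|+\eps^{-1}|\nabla_ar|\big),\qquad|\dot r(T)|\le C_\tau\eps\delta .
\]
Since $\nn{\nabla_ar}\le C_\tau\eps^{3/2}$, Lemma \ref{L:energy} gives $\|\dot r\|_\infty+\nn{\nabla_x\dot r}\le C_\tau\sqrt\eps\,\delta$, and so $\nn{\dot\Ec}\le C_\tau\sqrt\eps\,\delta$. Differentiating \eqref{eq:p},
\[
|(\partial_t+\Lc^\eps)\dot p|\le\eps^{-1}|\dot B^0+\dot\Ec|\,|\nabla_ap|+C_\tau\big(|\dot\Ec|+\delta|\Ec|+\eps\delta\big),\qquad|\dot p(t_1)|\le C_\tau\eps\delta.
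\]
By It\^o's formula and the Cauchy--Schwarz inequality, $\|\dot p\|_\infty\le C_\tau\sqrt\eps\,\delta$. So the $\lambda$-derivative of \eqref{duality} is bounded by $C_\tau\sqrt\eps\,\delta$, and we integrate over $\lambda\in[0,1]$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{T:main}
Let Assumption \ref{D} hold and let $\tau\in(0,1]$. The map $S^0\circ\vt$ has a unique fixed point $\mu^\tau$; let $V=V^{\vt(\mu^\tau),\tau}$. For all $\eps$ below a threshold depending on $\tau$:
\begin{enumerate}[\upshape1)]
\item System \eqref{MKV} has a unique solution.
\item The fast variable is nearly optimal among all controls:
\[
J(A^\eps)-\inf J\le C\tau\log(e/\tau)+C_\tau\eps .
\]
\item For all $t$, we have $\|\P_{X_t^\eps}-\mu^\tau_t\|_*\le C_\tau\eps$ and, almost surely,
\[
|Y^\eps_t-\nabla V(t,X^\eps_t)|\le C_\tau\eps,\qquad|Z_t^\eps-D^2V(t,X^\eps_t)\sigma(X^\eps_t,A^\eps_t)|\le C_\tau\sqrt\eps .
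\]
\end{enumerate}
In particular $J(A^\eps)\to\inf J$ if $\tau=\tau_\eps$ tends to zero slowly enough.
\end{theorem}
\begin{proof}
Let $\eps\in[0,\eps_\tau]$. The coefficients $b,\sigma$ are bounded, so $S^\eps\circ\vt$ takes values in the set of flows in $\Mc$ with second moments at most $C(1+\E|\xi|^2)$. This set is convex. It is compact for $\|\cdot\|$ by the Arzel\`a--Ascoli theorem, since $\|\cdot\|_*$ is dominated by a multiple of the $1$-Wasserstein distance. The map is Lipschitz by Lemmas \ref{L:coercive} and \ref{L:C1}, so Schauder's theorem gives a fixed point.

Let $\mu^1$ and $\mu^0$ be fixed points for the parameters $\eps$ and $\eps'$, and put $e=\|\mu^1-\mu^0-\Delta^0\|$. By \eqref{mixtures}, $\langle\vt^1-\vt^0,\mu^1-\mu^0\rangle\ge0$. Hence Lemma \ref{L:coercive} gives
\[
\|\Delta^0\|^2\le C_\tau\langle\vt^1-\vt^0,\mu^1-\mu^0-\Delta^0\rangle\le C_\tau\delta e .
\]
Thus $\delta\le e+C_\tau\sqrt{\delta e}$, which implies $\delta\le C_\tau e$. If $\eps'=\eps$, then $e\le C_\tau\sqrt\eps\,\delta$ by Lemma \ref{L:C1}, and $\delta=0$ for small $\eps\ge0$. This proves 1) and the uniqueness of $\mu^\tau$. If $\eps'=0$, then $e=\|S^\eps(\vt^1)-S^0(\vt^1)\|\le C_\tau\eps$, so $\delta\le C_\tau\eps$. Together with Propositions \ref{P:frozen} and \ref{P:HJB}-3), this proves 3). Finally, 2) follows from \eqref{linearize} and \eqref{sandwich}.
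\end{proof}

\subsection{The critical noise level}

In this subsection $\sigma$ does not depend on $a$. The part of $H$ that depends on the action is then
\[
H_0(x,y,a)=b(x,a)\cdot y+f(x,a).
\]
Let $v^\vt(t,x)$ be the value function for the frozen cost $J_\vt$. Letting $\eps\to0$ in \eqref{sandwich} gives $|V^{\vt,\tau}-v^\vt|\le C\omega(\tau)$. By Proposition \ref{P:HJB}-1) and \eqref{softmin}, $v^\vt$ is a $C_b^{1,2}$ solution of the Bellman equation, and by interpolation
\begin{equation}\label{gradients}
\|\nabla V^{\vt,\tau}-\nabla v^\vt\|_\infty\le C\sqrt{\omega(\tau)} .
\end{equation}
We define the \emph{critical depth of the control problem} as the finite number
\[
c_*=\sup_{\mu\in\Mc}\ \sup_{t,x}\ D\Big(H_0\big(x,\nabla v^{\vt(\mu)}(t,x),\cdot\big)\Big).
\]
For a classical problem the first supremum is superfluous, and $v^{\vt(\mu)}$ is the value function $v$.

\begin{theorem}\label{T:anneal}
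Let Assumption \ref{D} hold, with $\sigma$ independent of $a$. System \eqref{MKV} has a solution for all $\eps$ and $\tau$, which is unique for classical problems. For every $c>c_*$ there are $\tau_0,C>0$ such that, if $c/\log(1/\eps)\le\tau\le\tau_0$, every solution satisfies
\[
J(A^\eps)-\inf J+\E\int_0^T\Big(H_0(X^\eps_t,Y^\eps_t,A^\eps_t)-\min_aH_0(X^\eps_t,Y^\eps_t,a)\Big)dt\le C\tau\log(e/\tau).
\]
\end{theorem}
\begin{proof}
\emph{Existence.} In the frozen system, truncate $y$ in $B=-\nabla_aH_0$. By Lemma \ref{L:field} there is a decoupling field. Lemma \ref{L:energy} with $w=u^\eps$ gives
\begin{equation}\label{BMO}
\|u^\eps\|_\infty+\nn{\nabla_xu^\eps}+\sqrt{\tau/\eps}\,\nn{\nabla_au^\eps}\le C,
\end{equation}
with $C$ independent of the truncation, which can therefore be removed. So the frozen system has a unique solution.

Let $w$ be the difference of the fields for $\vt$ and $\vt'$, and use the operator $\Lc^\eps$ of $\vt'$. Then $|(\partial_t+\Lc^\eps)w|\le K(|w|+|\nabla_xw|)+|\nabla h-\nabla h'|$, with $K$ depending on $\eps,\tau,\vt$ but not on $\vt'$. By Lemma \ref{L:energy}, $w\to0$ uniformly when $(\nabla h',\nabla g')\to(\nabla h,\nabla g)$ uniformly. The drifts of the forward equations then converge uniformly, so their solutions converge in $L^2$, uniformly in time. Thus $S^\eps\circ\vt$ is continuous, and it has a fixed point as in the proof of Theorem \ref{T:main}.

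\smallskip\noindent\emph{The error equation.} Take a solution of \eqref{MKV}, with flow $\mu$. Freeze $\vt=\vt(\mu)$, let $V=V^{\vt,\tau}$ and set
\[
N(t)=\sup_{s\ge t}\ \sup_{x,a}|u^\eps(s,x,a)-\nabla V(s,x)| .
\]
This function is continuous and $N(T)=0$. We claim that, for $\tau_0$ small and any $t_0$,
\begin{equation}\label{bootstrap}
N(t_0)\le\tau\quad\Longrightarrow\quad N(t_0)\le\tau/2 .
\end{equation}
Suppose $N(t_0)\le\tau$. Let $t_0\le t\le t'\le T$ with $t'-t\le\ell\le1$. Start the frozen system at time $t$ from any point $(x,a)$, and put $R_s=Y_s-\nabla V(s,X_s)$. The right side of \eqref{defq} is now
\[
q=\hat q-\pi(\hat q),\qquad\hat q(s,x,a)=(\nabla_xH_0)(x,\nabla V(s,x),a)+D^2V(s,x)b(x,a),
\]
and it is bounded uniformly in $\tau$. Let $M$ solve $dM_s=\nabla_xb\,M_sds+\sum_j\nabla\sigma_jM_sdW^j_s$, $M_t=I$, where $\sigma_j$ are the columns of $\sigma$. By \eqref{defq}, $R$ solves the linear adjoint equation with source $q$. It\^o's formula for $M^\top R$ gives
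\begin{equation}\label{R}
R_t=\E\Big[M_{t'}^\top R_{t'}+\int_t^{t'}M_s^\top q(s,X_s,A_s)ds\Big].
\end{equation}

\smallskip\noindent\emph{Averaging.} By \eqref{gradients}, $|Y_s-\nabla v^\vt(s,X_s)|\le\tau+C\sqrt{\omega(\tau)}$. For $\tau_0$ small, the depth of $H_0(X_s,Y_s,\cdot)$ is therefore at most $D_0=(c+c_*)/2$. In view of \eqref{BMO}, Theorem \ref{T:I} applies to $\Theta=(X,Y)$ and the landscape $H_0$.

Let $\tilde\pi_s$ be the Gibbs measure of $H_0(X_s,Y_s,\cdot)$. Each entry of $M_s^\top(q-\tilde\pi_s(q))$ is a finite sum of terms $\beta_s\,(q_0(X_s,A_s)-\tilde\pi_s(q_0))$. Here $q_0$ is an entry of $b$, $\nabla_xb$ or $\nabla_xf$, and $\beta_s$ is an entry of $M_s$, possibly multiplied by an entry of $\nabla V(s,X_s)$ or $D^2V(s,X_s)$. By Proposition \ref{P:HJB}-1), $\E|\beta_s|\le C$ and $\E|\beta_s-\beta_{s'}|\le C|s-s'|^{\alpha/2}$. Divide $[t,t']$ into $n$ equal parts, freeze $\beta$ at their left endpoints and use \eqref{averaging}. The expected integral of each term is then at most $C(n^{-\alpha/2}+n\eps^\gamma)$ in absolute value. With $n=\lceil\eps^{-\gamma/2}\rceil$ we get, for some $\gamma'>0$,
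\begin{equation}\label{step2}
\Big|\E\int_t^{t'}M_s^\top\big(q(s,X_s,A_s)-\tilde\pi_s(q)\big)ds\Big|\le C\eps^{\gamma'} .
\end{equation}

\smallskip\noindent\emph{The averaged source.} The measure $\pi$ is the Gibbs measure of $H_0(X_s,\nabla V(s,X_s),\cdot)$, and $|R_s|\le N(t)\le\tau$. Hence $|d\tilde\pi_s/d\pi-1|\le CN(t)/\tau$. As $\pi(q)=0$,
\begin{equation}\label{step3}
|\tilde\pi_s(q)|\le C\tau^{-1}N(t)\,\pi(|q|^2)^{1/2}.
\end{equation}
Bounding $q$ by a constant here would lead to a Gronwall factor $e^{C/\tau}$ and lose the threshold. We show instead that
\begin{equation}\label{tanaka}
\E\int_t^{t'}\pi(|q|^2)(s,X_s)\,ds\le C\tau\sqrt\ell .
\end{equation}
Let $\Lambda(x,y)=\Lambda_\tau(H_0(x,y,\cdot))$. Its gradient is the Gibbs mean of $\nabla_{x,y}H_0$. Its Hessian is the Gibbs mean of $D^2_{x,y}H_0$ minus $\tau^{-1}$ times the covariance of $\nabla_{x,y}H_0$. The process $\Xi_s=(X_s,\nabla V(s,X_s))$ has volatility $(\sigma,D^2V\sigma)$, and by \eqref{defq} its drift is bounded uniformly in $\tau$. It\^o's formula gives
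\[
\E[\Lambda(\Xi_{t'})-\Lambda(\Xi_t)]\le C\ell-\frac1{2\tau}\E\int_t^{t'}\pi(|\sigma^\top q|^2)ds .
\]
The left side is at least $-C\sqrt\ell$, since $\Lambda$ is Lipschitz uniformly in $\tau$ for bounded $y$. Ellipticity now gives \eqref{tanaka}.

\smallskip\noindent\emph{Conclusion.} By \eqref{R}--\eqref{tanaka} and the Cauchy--Schwarz inequality,
\[
|R_t|\le C_1\big(N(t')+\tau^{-1/2}\ell^{3/4}N(t)+\eps^{\gamma'}\big),\qquad C_1\ge1.
\]
The same bound holds for every starting time in $[t,t']$ and every starting point, so it holds for $N(t)$. Choose $\ell=(2C_1)^{-4/3}\tau^{2/3}$. Then $N(t)\le2C_1(N(t')+\eps^{\gamma'})$. Iterating at most $\lceil T/\ell\rceil$ times from $N(T)=0$,
\[
N(t_0)\le\exp(C\tau^{-2/3})\,\eps^{\gamma'}\le\exp\big(C\tau^{-2/3}-c\gamma'/\tau\big)\le\tau/2
\]
if $\tau_0$ is small. This proves \eqref{bootstrap}, and by continuity $N(0)\le\tau$.

Theorem \ref{T:I} thus applies on $[0,T]$, and \eqref{tracking} bounds the integral in the statement by $C\omega(\tau)$. Replacing $Y^\eps_t$ by $\nabla V(t,X^\eps_t)$ changes that integral by at most $C\tau$. Since $\Lambda_\tau(U)\ge\min U$, identity \eqref{verification} gives $J_\vt(A^\eps)\le\E V(0,\xi)+C\omega(\tau)$. We conclude by \eqref{linearize} and the first inequality in \eqref{sandwich}.
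\end{proof}

\begin{theorem}\label{T:sharp}
Consider a classical problem satisfying Assumption \ref{D}, with $k=1$ and $\sigma$ independent of $a$. Suppose that $H_0(x,\nabla v(t,x),\cdot)$ has a unique minimizer for a dense set of $(t,x)$. If $\tau=\tau_\eps$ satisfies
\[
c:=\limsup_{\eps\to0}\tau_\eps\log(1/\eps)<c_*,
\]
then there is an initial condition $(t_0,x_0,a_0)$ from which $\liminf_{\eps\to0}J(A^\eps)>v(t_0,x_0)$.
\end{theorem}
\begin{proof}
\emph{A trap.} By continuity of the depth, we can choose $t_0<T$ and $x_0$ such that $U=H_0(x_0,\nabla v(t_0,x_0),\cdot)$ has a unique minimizer $\hat a$ and $D(U)>c$. Since $e_U(a,a')\le\max(e_U(a,\hat a),e_U(a',\hat a))$, there is $a_0$ with $e_U(a_0,\hat a)-U(a_0)>c$. Lifting to $\R$, we find $\hat a<a_-<a_0<a_+<\hat a+1$ and $\delta,\kappa>0$ such that
\[
U(a_\pm)-U(a_0)>c+3\delta,\qquad U\ge\min U+2\kappa\ \text{ on }I=[a_-,a_+].
\]
Define $\varphi\ge0$ on $I$ by $\varphi(a_0)=0$ and
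\[
\varphi'(a)=\frac1\tau\int_{a_0}^a\exp\Big(\frac{U(a)-U(a')-\delta|a-a'|}\tau\Big)da' .
\]
Then $\tau\varphi''-U'\varphi'+\delta|\varphi'|=1$. Integration over a fixed neighbourhood of $(a,a')=(a_\pm,a_0)$ shows that $\varphi(a_\pm)\ge c_1e^{(c+\delta)/\tau}$, with $c_1>0$ independent of $\tau$.

Let $\rho\le T$ be the first time at which $\|\partial_aH_0(X^\eps_t,Y^\eps_t,\cdot)-U'\|_\infty\ge\delta$ or $\|H_0(X^\eps_t,\nabla v(t,X^\eps_t),\cdot)-U\|_\infty\ge\kappa/2$, with $\rho=T$ if there is none. Before $\rho$ and the exit from $I$, the drift of $\varphi(A^\eps)$ is at most $1/\eps$. Hence
\begin{equation}\label{trap}
\P(A^\eps\text{ leaves }I\text{ before }\rho)\le c_1^{-1}T\eps^{-1}e^{-(c+\delta)/\tau_\eps}\longrightarrow0 .
\end{equation}

\smallskip\noindent\emph{Near optimality keeps the trap in place.} Let
\[
d_s=H_0(X^\eps_s,\nabla v(s,X^\eps_s),A^\eps_s)-\min_aH_0(X^\eps_s,\nabla v(s,X^\eps_s),a),\qquad Q_t=\E_t\int_t^Td_s\,ds .
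\]
By the Bellman equation, the conditional cost of $A^\eps$ on $[t,T]$ is $v(t,X^\eps_t)+Q_t$. Suppose that $\E Q_{t_0}\to0$ along a sequence $\eps\to0$.

Run the same process $A^\eps$ from the shifted state $X^\eps_t+z$ at time $t$. Its conditional cost is at least $v(t,X^\eps_t+z)$. As a function of $z$, this cost has second derivatives bounded by $C$, and its gradient at $0$ is $Y^\eps_t$ by the adjoint equation. Therefore
\[
0\le Q_t+(Y^\eps_t-\nabla v(t,X^\eps_t))\cdot z+C|z|^2\qquad\text{for all }z,
\]
that is, $|Y^\eps_t-\nabla v(t,X^\eps_t)|^2\le4CQ_t$. As $Q$ is a nonnegative supermartingale, $\sup_t|Y^\eps_t-\nabla v(t,X^\eps_t)|\to0$ in probability along the sequence. So there is a fixed $\ell>0$ such that eventually $\P(\rho>t_0+\ell)\ge3/4$. Before $\rho$ we have $d_s\ge\kappa$ whenever $A^\eps_s\in I$. By \eqref{trap}, eventually $\E Q_{t_0}\ge\kappa\ell/2$, a contradiction.
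\end{proof}

Adding inactive action coordinates does not change the depth. Hence the constant $c_*$ in Theorem \ref{T:anneal} cannot be lowered in any dimension $k$.

\begin{remark}\label{R:particles}
Condition \eqref{mixtures} cannot simply be dropped. Take $d=k=m=1$, $b=\cos2\pi a$, $\sigma=1$, $f=F=0$, $G(\mu)=-\langle\tanh,\mu\rangle^2$, $\xi=0$ and $\eta$ uniform. By symmetry, \eqref{MKV} has a solution with $Y^\eps=0$ and cost $0>\inf J$. On the other hand, the $N$-particle version of a mean field problem is a classical problem. Theorem \ref{T:main} applies to it for any interaction, in the costs or in the dynamics, provided the particle coefficients are in $C_b^\infty$ and uniformly elliptic. For the limit $N\to\infty$ of such problems we refer to \cite{Lacker}.
\end{remark}

\subsection{A bang-bang example}

Let $dX_t=u_t\,dt+dW_t$ with $u_t=\cos2\pi\alpha_t\in[-1,1]$. For $\kappa>0$, consider the cost
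\[
J(\alpha)=\E\Big[\int_0^T\kappa(1-u_t^2)dt-\cos X_T\Big].
\]
The Hamiltonian $H_0=yu+\kappa(1-u^2)$ is concave in $u$. For $|y|<2\kappa$ it has two wells, with values $\pm y$, separated by a barrier at height $\kappa+y^2/(4\kappa)$. Its depth is $((2\kappa-|y|)^+)^2/(4\kappa)$.

The value function solves $\partial_tv+\frac12\partial_x^2v-|\partial_xv|=0$ and is even and $2\pi$-periodic. So $\partial_xv$ vanishes on $\pi\mathbb Z$. It solves a linear parabolic equation with bounded drift and terminal value $\sin x$, so by the strong maximum principle it vanishes nowhere else. Hence $c_*=\kappa$, and Theorems \ref{T:anneal} and \ref{T:sharp} both apply. For every horizon $T$, the critical noise in \eqref{intro} is
\[
\beta^\eps_{\rm crit}=\sqrt{\frac{2\kappa\,\eps}{\log(1/\eps)}} .
\]
With $\beta^\eps=s\,\beta^\eps_{\rm crit}$ and $s>1$, the cost converges to the optimum from every initial condition, with error $O(\log\log(1/\eps)/\log(1/\eps))$. With $0<s<1$, and likewise for any $0<\beta^\eps=o(\eps)$, there is an initial condition from which it does not.

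\appendix
\section{The entropy-regularized Bellman equation}\label{S:App}

We use the Evans--Krylov theorem in the following form; see \cite[Section 6.4]{Krylov}. Let $(L^\nu)$ be a family of operators on $\R^d$, with a common ellipticity constant and coefficients bounded in $C^2$. Let $f^\nu(t,x)$ be uniformly bounded in $C^2$ with respect to $x$ and uniformly Lipschitz in $t$, and let $g\in C_b^3$. Then
\[
\partial_tV+\inf_\nu\{L^\nu V+f^\nu\}=0,\qquad V(T)=g,
\]
has a solution in $C_b^{1+\alpha/2,2+\alpha}([0,T]\times\R^d)$, where $\alpha\in(0,1)$ and the norm depend only on $d$, $T$ and these bounds. By homogeneity, the norm is at most linear in the bounds on $f^\nu$ and $g$.

\begin{proposition}\label{P:HJB}
Let Assumption \ref{D} hold. For $\vt\in\Dc$ and $\tau\in(0,1]$, equation \eqref{HJB} has a unique solution $V\in C_b^{1,2}$. Moreover:
\begin{enumerate}[\upshape1)]
\item For some $\alpha\in(0,1)$, the $C_b^{1+\alpha/2,2+\alpha}$ norm of $V$ is bounded uniformly in $\vt$ and $\tau$.
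\item Each $x$-derivative of $V$ has $C_b^{1,2}$ norm at most $C_\tau$.
\item Along $\vt=(1-\lambda)\vt(\mu^0)+\lambda\vt(\mu^1)$ the solution is differentiable in $\lambda$, and each $x$-derivative of $\partial_\lambda V$ has $C_b^{1,2}$ norm at most $C_\tau\|\mu^1-\mu^0\|$.
\end{enumerate}
In 2) and 3) the constant also depends on the order of the derivative.
\end{proposition}
\begin{proof}
All $x$-derivatives of $h$ and $g$ are bounded, and those of $h$ are Lipschitz in $t$, uniformly on $\Dc$. By \eqref{gibbs}, equation \eqref{HJB} is a Bellman equation indexed by probabilities $\nu$ on $\T^k$, with $L^\nu=\int L^a\nu(da)$ and $f^\nu=\nu(f)+h+\tau\Ent(\nu)$. Restrict the infimum to $\tau\Ent(\nu)\le n$. The theorem above gives a solution with norm at most $C(1+n)$. By \eqref{gibbs} and \eqref{softmin}, the associated Gibbs measure satisfies $\tau\Ent(\pi)\le C\log(2+n)$. This is less than $n$ for a large $n$ independent of $\tau$ and $\vt$. The restriction is then inactive, which proves existence and 1). Uniqueness follows from the maximum principle.

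For fixed $\tau$ the nonlinearity is smooth. Difference quotients of $V$ in $x$ solve linear equations with H\"older coefficients, so Schauder estimates and induction give 2), with bounds in parabolic H\"older norms. The implicit function theorem in the corresponding spaces gives differentiability in $\lambda$, with
\[
(\partial_t+\bar L)\partial_\lambda V+h^1-h^0=0,\qquad\partial_\lambda V(T)=g^1-g^0,
\]
where $\vt(\mu^i)=(h^i,g^i)$. The coefficients of $\bar L$ have bounded $x$-derivatives of all orders. Hence $\|\partial_\lambda V(t)\|_{C^n}\le C_\tau(\sup_s\|h^1(s)-h^0(s)\|_{C^n}+\|g^1-g^0\|_{C^n})$, and the equation bounds the time derivative. Assumption \ref{D}-2) now gives 3).
\end{proof}

\end{document}
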